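\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Supercritical problems and topology of codimension two]{Nonexistence of positive solutions to supercritical problems in domains with topology of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\geq4$ and $p>6$. We prove that every compact connected polyhedron of dimension at most $N-2$ in $\R^N$ has the homotopy type of a bounded smooth domain $\Omega\subset\R^N$ in which the problem
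\[
-\Delta u=|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
has no positive solution.

The examples of Passaseo and of Clapp, Faya and Pistoia have the homotopy type of products of spheres of total dimension at most $N-3$. Their method cannot go beyond this dimension, and there are domains with homology in degree $N-2$ in which the problem is solvable for every $p>2$. Our domains consist of chambers joined by a narrow neck, which is folded many times. A solution would have to concentrate along the whole neck, and the folds leave no room for that.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Dirichlet problem
\begin{equation}
\left\{
\begin{array}{ll}
-\Delta u=|u|^{p-2}u & \text{in }\Omega,\\
\hspace{0.6cm}u=0 & \text{on }\partial\Omega,
\end{array}
\right.\tag{$\wp_p$}\label{prob}
\end{equation}
in a bounded smooth domain $\Omega$ of $\R^N$, for exponents $p>2^*:=\frac{2N}{N-2}$. Solutions are understood in the classical sense.

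The shape of $\Omega$ is decisive. There is no nontrivial solution in a strictly starshaped domain \cite{po}, while an annulus has a positive one for every $p>2$ \cite{kw}. At $p=2^*$, Bahri and Coron \cite{bc} found a positive solution in every domain whose reduced homology with coefficients in $\mathbb{Z}/2$ does not vanish. Rabinowitz asked whether topology has the same effect when $p>2^*$, see \cite{br}.

Passaseo \cite{pa1,pa2} showed that in general it does not. For $1\leq k\leq N-3$ he found domains homotopy equivalent to $\mathbb{S}^k$ without nontrivial solutions for $p\geq2^*_{N,k}:=\frac{2(N-k)}{N-k-2}$. Clapp, Faya and Pistoia \cite{cfp} obtained, for each $p>2^*_{N,k}$, such domains with the homotopy type of any product of spheres of total dimension $k$. Thin tubes around submanifolds were treated by Molle and Passaseo \cite{mp}. On the other side, solutions have been constructed for $p$ close to $2^*$ \cite{dfm}, for $p$ close to $2^*_{N,1}$ \cite{dmp}, and in domains with a small hole \cite{dw}.

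These nonexistence results stop at $k=N-3$, where $2^*_{N,k}=6$. For $k=N-2$ there is no critical exponent. If $\Theta$ is a disc whose closure lies in $(0,\infty)\times\R$, the domain $\{(y,z)\in\R^{N-1}\times\R:(|y|,z)\in\Theta\}$ has the homotopy type of $\mathbb{S}^{N-2}$ and, since the rotationally invariant problem is two-dimensional, it has a positive solution for every $p>2$. Solutions concentrating at $(N-2)$-dimensional submanifolds as $p\to\infty$ appear in \cite{kp}. One might therefore expect that topology of codimension two does guarantee existence. Our main result says that it does not.

\begin{theorem}\label{thm:main}
Let $N\geq4$, $p>6$, and let $X\subset\R^N$ be a compact connected polyhedron of dimension at most $N-2$. Then there is a bounded smooth domain $\Omega$ in $\R^N$, homotopy equivalent to $X$, in which problem \eqref{prob} has no positive solution.
\end{theorem}

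For instance, $\Omega$ may have the homotopy type of $\mathbb{S}^{N-2}$, or of any product of spheres of total dimension $N-2$. The product of $N-2$ circles gives a domain whose cup-length, counted as in \cite{cfp}, is $N-1$. Wedges of spheres give domains with arbitrarily prescribed Betti numbers $b_1,\dots,b_{N-2}$.

The following notion isolates the argument used in the earlier examples.

\begin{definition}\label{def:poh}
A bounded smooth domain $D$ is a Pohozhaev domain for $p>2^*$ if there are a vector field $\chi\in\mathcal{C}^1(\overline D,\R^N)$ and a number $c_0$ such that $\chi\cdot\nu>0$ on $\partial D$, where $\nu$ is the outward unit normal, and
\[
\dv\chi<pc_0,\qquad D\chi[\xi]\cdot\xi<\left(\tfrac12\dv\chi-c_0\right)|\xi|^2\qquad\text{in }\overline D,\text{ for all }\xi\neq0.
\]
\end{definition}

Bounded smooth convex domains are of this kind. In a Pohozhaev domain problem \eqref{prob} has no nontrivial solution, see \eqref{poh} below. Our second result extends the nonexistence theorem of \cite{cfp} from products of spheres to all polyhedra.

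\begin{theorem}\label{thm:poly}
Let $1\leq k\leq N-3$ and $p>2^*_{N,k}$. Every compact connected polyhedron of dimension at most $k$ in $\R^N$ is homotopy equivalent to a Pohozhaev domain for $p$ in $\R^N$.
\end{theorem}

Theorem \ref{thm:main} cannot be obtained in this way. Indeed, the inequalities in Definition \ref{def:poh} imply that $\dv\chi>0$ and that every eigenvalue of the symmetric part of $D\chi$ is less than $\frac12\dv\chi$. So the sum of any $N-2$ of them is positive, the flow of $-\chi$ shrinks $(N-2)$-dimensional volume exponentially, and $H_{N-2}(D;\R)=0$. We derive Theorem \ref{thm:main} from Theorem \ref{thm:poly} and the following gluing result.

\begin{theorem}\label{thm:glue}
Let $N\geq4$, $p>6$, and let $D_0,\dots,D_m$ be pairwise disjoint Pohozhaev domains for $p$. For $i=1,\dots,m$ let $\Gamma_i\subset\partial D_0\cap\partial D_i$ be open in both boundaries, and let $\Sigma_i\subset\Gamma_i$ be a closed connected submanifold of dimension $N-3$. Assume that $\Sigma_i$ has a point near which $\Gamma_i$ and $\Sigma_i$ are flat. Then there is a bounded smooth domain in which \eqref{prob} has no positive solution, and which is homotopy equivalent to the space obtained from the disjoint union of $\overline{D_0},\dots,\overline{D_m}$ by identifying the two copies of each $\Sigma_i$.
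\end{theorem}

The idea is as follows. We open a neck of width $\delta$ along $\Sigma_i$ and let $\delta\to0$. Since the chambers $D_i$ carry no solution, positive solutions in the glued domains must blow up somewhere on a neck. We show that, if they exert a force on part of a neck, they do so along all of it. But the neck may be folded beforehand, so that it passes through a small patch of the wall $\Gamma_i$ many times, and blow-up along all of these folds makes a positive solution too large on average.

The analysis uses Pacard's monotonicity formula \cite{pac}, defect measures as in \cite{ww,fwz}, an elementary form of the dimension estimate for divergence-free measures in \cite{adhr}, and Federer's dimension reduction \cite{fe}. Lemma \ref{lem:ray} is related to the nonexistence of homogeneous solutions in a half-space \cite{bpv,dfp}.

The domains in Theorem \ref{thm:main} depend on $p$. We do not treat sign changing solutions in them, exponents $p\leq6$, or homology in the top degree $N-1$.

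Section \ref{sec:energy} contains energy estimates for positive solutions. In Section \ref{sec:necks} we build the necks and prove Theorem \ref{thm:glue}. Section \ref{sec:nonex} contains the proofs of Theorems \ref{thm:poly} and \ref{thm:main}.

\section{Energy estimates}\label{sec:energy}

Set
\[
e(u):=|\nabla u|^2+|u|^p,\qquad\cL:=\tfrac12|\nabla u|^2-\tfrac1p|u|^p,\qquad T(u):=\nabla u\otimes\nabla u-\cL I.
\]
If $u$ solves \eqref{prob}, then $\dv T(u)=0$, and for compactly supported Lipschitz $\chi$ and $\psi$ we have the identities (see \cite{ps})
\begin{gather}
\int_\Omega T(u):D\chi=\frac12\int_{\partial\Omega}|\nabla u|^2\,\chi\cdot\nu,\label{id1}\\
\int_\Omega\left(|\nabla u|^2-|u|^p\right)\psi+u\nabla u\cdot\nabla\psi=0.\label{id2}
\end{gather}
For $\chi$ and $c_0$ as in Definition \ref{def:poh} there is $c>0$ such that, pointwise,
\begin{equation}\label{poh}
T(u):D\chi+c_0\left(|\nabla u|^2-|u|^p\right)\leq-c\,e(u).
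\end{equation}
These three facts rule out nontrivial solutions in a Pohozhaev domain.

In this section and the next, $p>6$, and solutions are positive and are extended by zero. We write $d(x):=\dist(x,\partial\Omega)$ and
\[
\alpha:=\frac2{p-2}<\frac12,\qquad\sigma:=\frac12-\frac1p>\frac13,\qquad\mu:=N-\alpha p=N-2-2\alpha.
\]
The equation is invariant under the rescaling $u\mapsto r^\alpha u(x+r\,\cdot)$, and so are the quantities
\[
E(x,r):=r^{-\mu}\int_{B_r(x)}e(u),\qquad Q(x,r):=r^\alpha\fint_{B_r(x)}u.
\]
In this section the constants $C,c>0$ depend only on $N$ and $p$, unless stated otherwise. If $B_{3r}(x)\subset\Omega$, then
\begin{equation}\label{mass}
Q(x,r)\leq C\qquad\text{and}\qquad\inf_{B_r(x)}u\geq2^{-N}\fint_{B_r(x)}u.
\end{equation}
The first inequality is obtained by testing the equation with a high power of a cut-off function and applying H\"older's inequality. The second one holds because $u$ is superharmonic.

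We begin with a version of Pacard's monotonicity formula. Let $Z:=x\cdot\nabla u+\alpha u$.

\begin{lemma}\label{lem:mono}
Let $0\in\overline\Omega$. Assume that there is a $\mathcal{C}^1$ field $V$ in $B_R$ with $V(0)=0$, $|DV(x)-I|\leq A|x|$, and $V\cdot\nu\geq0$ on $\partial\Omega\cap B_R$. Set $\Lambda:=AR\sup_{r\leq R}E(0,r)$. Then:
\begin{enumerate}
\item[(a)] $\int_{B_{R/2}}|x|^{-\mu-2}Z^2\leq C(1+E(0,R)+\Lambda)$.
\item[(b)] For each $\eps'>0$ there is $\eps>0$ such that $E(0,R)+\Lambda\leq\eps$ implies $E(0,r)\leq\eps'$ for all $r\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing $\phi$ with $\phi=1$ on $[0,\frac12]$ and $\phi=0$ on $[1,\infty)$. Let $\phi_r(x):=\phi(|x|/r)$, and define $w_r\geq0$ by $\nabla\phi_r=-w_rx$. Set
\[
\Theta(r):=r^{-\mu}\int\left(\cL\phi_r+\frac\alpha2u^2w_r\right),\qquad J(r):=r^{-\mu}\int Z^2w_r.
\]
Adding \eqref{id1} with $\chi=\phi_rV$ and \eqref{id2} with $\psi=\alpha\phi_r$ gives
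\[
r\frac{d}{dr}\left(r^{-\mu}\int\cL\phi_r\right)\geq r^{-\mu}\int Z\,(x\cdot\nabla u)\,w_r-CAr\,E(0,r).
\]
By scaling, $r\frac{d}{dr}\left(r^{-\mu}\int u^2w_r\right)=2r^{-\mu}\int uZw_r$. Hence $r\Theta'(r)\geq J(r)-CArE(0,r)$. Since $\Theta(0+)=0$, it follows that
\[
\sup_{r\leq R}\Theta(r)\leq\omega,\qquad\int_0^RJ(r)\frac{dr}r\leq\omega,\qquad\omega:=C\left(E(0,R)+E(0,R)^{2/p}+\Lambda\right).
\]
The second inequality yields (a).

Let $M:=\sup_{r\leq R}r^{-\mu}\int_{B_r}u^p<\infty$. By \eqref{id2},
\[
\Theta(t)=t^{-\mu}\int\left(\sigma u^p\phi_t+\tfrac12uZw_t\right)\geq\sigma t^{-\mu}\int_{B_{t/2}}u^p-CJ(t)^{1/2}M^{1/p}.
\]
For $r\leq R/4$ we may choose $t\in[2r,4r]$ with $J(t)\leq2\omega$. Therefore $M\leq C(\eps+\omega+\omega^{1/2}M^{1/p})$, and $M$ is small if $\eps$ is. Finally, \eqref{id2} gives $E(0,r)\leq C(M+M^{2/p})$ for $r\leq R/2$.
\end{proof}

\begin{lemma}\label{lem:epsint}
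For each $\eps'\in(0,1)$ there is $\eps>0$ such that, if $B_r(x)\subset\Omega$ and $E(x,r)\leq\eps$, then $r^\alpha u(x)\leq\eps'$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. By Lemma \ref{lem:mono} with $A=0$, the numbers $E(y,t)$ with $|y|\leq\frac12$ and $t\leq\frac14$ are uniformly small if $\eps$ is small. Suppose that $u(0)>\eps'$. Let $y$ maximize $(\frac12-|y|)^\alpha u(y)$, and let $t:=\frac14(\eps'/u(y))^{1/\alpha}$. Then $t\leq\frac12(\frac12-|y|)$, so $u\leq2u(y)$ in $B_t(y)$. By Harnack's inequality $u\geq cu(y)$ in $B_{t/2}(y)$. Hence $E(y,t)\geq c(\eps')^p$, a contradiction.
\end{proof}

The assumption $p>6$ is essential for the next estimate. We have found no published reference for it, so we give a proof. It uses only the equation, not the boundary condition.

\begin{proposition}\label{prop:int}
If $B_{50r}(x)\subset\Omega$, then
\[
E(x,r)\leq CQ(x,r)^2\leq C\qquad\text{and}\qquad\fint_{B_r(x)}u^p\leq C\Big(\fint_{B_r(x)}u\Big)^p.
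\]
\end{proposition}

\begin{proof}
Let $\Phi:=E/Q^{2p}$. We claim that
\begin{equation}\label{claim}
\Phi(x,r)\leq C\qquad\text{whenever }B_{11r}(x)\subset\Omega\text{ and }r^\alpha u(x)\geq1.
\end{equation}
This implies the proposition. Indeed, if $r^\alpha u<1$ in $B_{2r}(x)$, the statement follows from Harnack's inequality and the interior gradient estimate. Otherwise $r^\alpha u(y)\geq1$ for some $y\in B_{2r}(x)$. Then Lemma \ref{lem:epsint}, \eqref{claim} and \eqref{mass} give $c\leq E(y,3r)\leq CQ(x,r)^{2p}\leq C$, and the statement follows again.

Suppose that \eqref{claim} fails along a sequence of solutions, normalized so that $x=0$ and $r=\frac1{10}$. For each of them we maximize $(1-|y|)\Phi(y,t)$ over the compact set of pairs with $10t\leq1-|y|$ and $t^\alpha u(y)\geq1$, and we rescale the maximizing pair to $(0,1)$. We obtain solutions $u_n$ in $B_{10}$ with $u_n(0)\geq1$ and $\Phi_n:=\Phi(0,1)\to\infty$, such that
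\begin{equation}\label{pick}
\Phi(y,t)\leq2\Phi_n\qquad\text{if }|y|\leq3,\ t\leq\tfrac12,\ t^\alpha u_n(y)\geq1.
\end{equation}
Write $E_n:=E(0,1)$ and $Q_n:=Q(0,1)$. By Lemma \ref{lem:epsint}, $E_n\geq c$. So $E_n/Q_n^2=E_n^{1-1/p}\Phi_n^{1/p}\to\infty$.

Moreover, $\int_{B_2}e(u_n)\leq CE_n$. To see this let $|x|\leq2$. If $u_n<2^\alpha$ in $B_{1/4}(x)$, the energy in $B_{1/8}(x)$ is at most $C\leq CE_n$. If not, we apply \eqref{pick} with $t=\frac12$ at a point of $B_{1/4}(x)$, and use \eqref{mass}.

Thus $u_n/\sqrt{E_n}$ is bounded in $H^1(B_2)$ and tends to $0$ in $L^1(B_2)$, hence in $L^2(B_2)$. Along a subsequence, $u_n/Q_n$ converges in $L^1(B_3)$ to a superharmonic function $w$, and
\[
\frac{\nabla u_n\otimes\nabla u_n}{E_n}\rightharpoonup P\,m\qquad\text{as measures in }B_2,
\]
where $m$ is a nonnegative measure and $P(x)$ is a positive semidefinite matrix of trace one. By \eqref{id2}, $u_n^p/E_n\rightharpoonup m$. Hence $m(\overline{B_1})\geq\frac12$ and, by \eqref{id1},
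\[
\dv\big((P-\sigma I)m\big)=0.
\]
Since $\sigma>\frac13$, the matrix $P(x)-\sigma I$ has rank at least $N-2$.

Let $x$ be a Lebesgue point of $P$ with respect to $m$. Any weak limit $m_0$, as $t\to0$, of the probability measures $m(x+t\,\cdot)/m(B_t(x))$ on $B_1$ satisfies $(P(x)-\sigma I)\nabla m_0=0$. So it is locally invariant under translations in $N-2$ directions, and $m_0(\overline{B_\theta})\leq C\theta^{N-2}$ for $\theta\leq\frac14$. Fixing $\theta$ small, we get $m(B_{\theta t}(x))\leq\theta^{N-2-\alpha/4}m(B_t(x))$ for all small $t$. Therefore
\[
m(B_t(x))=O(t^{N-2-\alpha/4}).
\]
By the differentiation theorem for Radon measures \cite[Theorem 2.12]{ma}, for $m$-a.e.\ $x$ both the Lebesgue measure and the Riesz measure $-\Delta w$ of $B_t(x)$ are $O(m(B_t(x)))$. Hence there is $x\in B_2\cap\supp m$ at which
\begin{equation}\label{typ}
t^N=O\big(m(B_t(x))\big)\qquad\text{and}\qquad\fint_{B_t(x)}w=O(t^{-\alpha/4}).
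\end{equation}
The sequence $(u_n)$ is unbounded in every neighborhood of $x$. Otherwise, by Harnack's inequality, its energy near $x$ would be $O(Q_n^2)=o(E_n)$. So for each small $t$ and infinitely many $n$ there is $y_n\in B_{t/2}(x)$ with $t^\alpha u_n(y_n)\geq1$. Applying \eqref{pick} at $(y_n,t)$ and passing to the limit, we get
\[
m(B_{t/2}(x))\leq Ct^\mu\Big(t^\alpha\fint_{B_{2t}(x)}w\Big)^{2p}=O(t^{N+\alpha p/2}).
\]
This contradicts \eqref{typ}.
\end{proof}

\begin{corollary}\label{cor:comp}
Every sequence of positive solutions of $-\Delta u=u^{p-1}$ in an open set has a subsequence which converges in $H^1_{\rm loc}\cap L^p_{\rm loc}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:int} the sequence is bounded in $H^1_{\rm loc}$, and it satisfies a uniform reverse H\"older inequality. By Gehring's lemma \cite[Chapter V]{gi} it is bounded in $L^q_{\rm loc}$ for some $q>p$. So a subsequence converges in $L^p_{\rm loc}$. Testing the difference of two equations with $(u_j-u_k)\zeta^2$, where $\zeta$ is a cut-off function, gives convergence in $H^1_{\rm loc}$.
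\end{proof}

Next we look at the boundary. We call $\Omega$ \emph{$\rho$-regular at $x_0$} if every point of $\partial\Omega\cap B_\rho(x_0)$ has an interior and an exterior tangent ball of radius $\rho$.

\begin{lemma}\label{lem:bdry}
If $\Omega$ is $\rho$-regular at $x_0$ and $B_r(x)\subset B_{\rho/2}(x_0)$, then for all $t>0$
\[
E(x,r)\leq C,\qquad\int_{\partial\Omega\cap B_r(x)}|\nabla u|^2\leq Cr^{\mu-1},\qquad\int_{B_r(x)\cap\{d<tr\}}e(u)\leq Ctr^\mu.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:int}, covering and scaling, we may assume that $x=0\in\partial\Omega$, $r=1$, and $\rho$ is large. Let $y\in\Omega\cap B_5$, let $\bar y$ be its nearest boundary point, and let $B:=B_{d(y)/50}(y)$. Hopf's barrier and \eqref{mass} give $|\nabla u(\bar y)|\geq c\,d(y)^{-1}\fint_Bu$. So Proposition \ref{prop:int} yields $\fint_Be(u)\leq C|\nabla u(\bar y)|^2$. Integrating with respect to $y$, we get
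\begin{equation}\label{layer}
\int_{B_a\cap\{d<t\}}e(u)\leq Ct\int_{\partial\Omega\cap B_{a+3t}}|\nabla u|^2\qquad\text{for }a\leq4,\ t\leq\tfrac13.
\end{equation}
Let $f(a):=\int_{B_a}e(u)$, $1\leq a<b\leq4$ and $h:=\frac{b-a}2$. Identity \eqref{id1}, with $\chi$ equal to a cut-off function times $\nu(0)$, gives
\begin{equation}\label{rellich}
\int_{\partial\Omega\cap B_{a+h}}|\nabla u|^2\leq\frac Chf(b).
\end{equation}
By Proposition \ref{prop:int}, the energy in $B_a\cap\{d\geq t\}$ is at most $Ct^{-\alpha p}$. Taking for $t$ a small multiple of $h$, we obtain $f(a)\leq\frac12f(b)+C(b-a)^{-\alpha p}$. The usual iteration \cite[Lemma V.3.1]{gi} gives $f(3)\leq C$. The other two inequalities now follow from \eqref{rellich} and \eqref{layer}.
\end{proof}

\begin{lemma}\label{lem:epsb}
For each $\eps'\in(0,1)$ there is $\eps>0$ such that, if $\Omega$ is $\rho$-regular at $x\in\Omega$ and $E(x,\rho)\leq\eps$, then $\min\{d(x),\rho\}^\alpha u(x)\leq\eps'$.
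\end{lemma}

\begin{proof}
We fix $\eta$ small in terms of $\eps'$, and then $\eps$ small in terms of $\eta$. If $d(x)\geq\eta\rho$, we apply Lemma \ref{lem:epsint}. Otherwise, let $0$ be the boundary point nearest to $x$. The field $V(y):=y+\rho^{-1}|y|^2\nu(0)$ satisfies the assumptions of Lemma \ref{lem:mono} with $R=2\eta\rho$, and $\Lambda\leq C\eta$ by Lemma \ref{lem:bdry}. So $E(0,2d(x))$ is small, and Lemma \ref{lem:epsint} applies in $B_{d(x)}(x)$.
\end{proof}

\begin{lemma}\label{lem:max}
Assume that $|B_{2d(x)}(x)\smallsetminus\Omega|\geq\theta|B_{2d(x)}(x)|$ for all $x\in\Omega\cap B_R$. There is $\eps_1=\eps_1(N,p,\theta)>0$ such that, if $d^\alpha u\leq\eps_1$ in $\Omega\cap B_R$, then $u(x)\leq(R-|x|)^{-\alpha}$ in $B_R$. In particular, if the density assumption holds in all of $\Omega$, no positive solution satisfies $d^\alpha u\leq\eps_1$ in $\Omega$.
\end{lemma}

\begin{proof}
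Suppose that the maximum of $(R-|x|)^\alpha u(x)$ exceeds $1$ and is attained at $x$. Let $M:=u(x)$, $d:=d(x)$ and $\eta:=\eps_1^{1/\alpha}$. Then $d\leq\eta M^{-1/\alpha}<\eta(R-|x|)$, so $u\leq(1+C\eta)M$ in $B_{2d}(x)$. Since $-\Delta u\leq u^{p-1}$ in $\R^N$,
\[
M\leq\fint_{B_{2d}(x)}u+Cd^2M^{p-1}\leq(1-\theta)(1+C\eta)M+C\eta^2M,
\]
which is false for small $\eta$. The last assertion follows by letting $R\to\infty$.
\end{proof}

\section{Folded necks}\label{sec:necks}

Let $D_i$, $\Gamma_i$ and $\Sigma_i$ be as in Theorem \ref{thm:glue}, and let $\chi_i$ be the field of $D_i$. Near $\Gamma:=\bigcup\Gamma_i$ we use coordinates $(w,s)$, where $w\in\Gamma$ is the nearest point and $s$ is the signed distance. The construction has three parameters $\kappa$, $L$ and $a$, which are chosen in this order.

We fix $\kappa\in(0,\frac12)$ such that $\chi_i\cdot n>0$ on $\partial D_i$ for every $i$ and every unit vector $n$ with $|n-\nu|\leq5\kappa$. The large integer $L$ will be fixed in Lemma \ref{lem:array} and depends only on $N$, $p$ and $\kappa$. The number $a>0$ is taken small enough for what follows.

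Near the flat point of $\Sigma_i$ take Cartesian coordinates $(z,y,s)\in\R^{N-3}\times\R^2\times\R$ in which $\Gamma_i=\{s=0\}$ and $\Sigma_i=\{y=0,\,s=0\}$. In the space $\R^3$ of the variables $(z_1,y)$, a compactly supported isotopy carries the $z_1$-axis to a curve which runs back and forth through the cube $(-L,L)^3$, meeting it exactly in the segments $\{y\in\mathbb{Z}^2\}$. We cut off this isotopy in the variables $z_2,\dots,z_{N-3}$ and shrink it by the factor $a$. After this isotopy of $\Sigma_i$ in $\Gamma_i$ we may assume that
\begin{equation}\label{fold}
\Sigma_i=\{y\in a\mathbb{Z}^2,\ s=0\}\qquad\text{in the box }(-La,La)^N.
\end{equation}
This is where we need $N\geq4$ for the first time. Set $\Sigma:=\bigcup\Sigma_i$.

Let $g_0:=a/3$. By smoothing $\min\{\dist_\Gamma(\cdot,\Sigma),g_0\}$ we obtain a $2$-Lipschitz function $g:\Gamma\to[0,g_0]$ with the following properties. It is smooth and positive off $\Sigma$, and equals $g_0$ outside a compact subset of $\Gamma$. It equals $\dist_\Gamma(\cdot,\Sigma)$ near $\Sigma$, and also within distance $a/4$ of the part of $\Sigma$ which lies in the boxes $[-(L-1)a,(L-1)a]^N$. For small $\delta\geq0$ we define $\Omega_\delta$ by the condition
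\[
s^2>\kappa^2\left(g(w)^2-\delta^2\right)\qquad\text{near }\Gamma,
\]
and elsewhere by the condition that $x\in D_i$ and $\dist(x,\partial D_i)^2>\kappa^2(g_0^2-\delta^2)$ for some $i$.

For $\delta>0$ this is a bounded smooth domain. It meets $\Gamma$ in the tubular neighborhood $\{g<\delta\}$ of $\Sigma$, so it has the homotopy type required in Theorem \ref{thm:glue}. The set $\Omega_0$ is the union of disjoint chambers $D_i'\subset D_i$. By the choice of $\kappa$ and $a$,
\begin{equation}\label{out}
\chi_i\cdot\nu>0\qquad\text{on }\partial D_i'\smallsetminus\Sigma.
\end{equation}

The local model for the neck is
\[
\cN_\delta:=\{(z,y,s):\kappa^2|y|^2<s^2+\kappa^2\delta^2\},\qquad\Sigma_0:=\{y=0,\ s=0\}.
\]
It is starshaped with respect to every point of $\Sigma_0$, and it satisfies an exterior cone condition uniformly in $\delta$. It is $\rho$-regular at $x$ with $\rho=c(\dist(x,\Sigma_0)+\delta)$.

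We call $\ell>0$ \emph{admissible at} $\xi\in\Sigma$ if there is a diffeomorphism $\Psi$ of $B_\ell$ onto a neighborhood of $\xi=\Psi(0)$ under which $\Sigma_0$ and $\cN_\delta$ correspond to $\Sigma$ and $\Omega_\delta$ for all small $\delta$, with $D\Psi$ within $\frac1{10}$ of a fixed orthogonal matrix and $|D^2\Psi|\leq1/\ell$. Fermi coordinates show that some $\ell_0$ is admissible at all points of $\Sigma$. In the boxes, at distance at least $2a$ from their faces, $a/4$ is admissible. From now on constants may also depend on $\kappa$, but not on $L$, $a$ or $\delta$.

\begin{lemma}\label{lem:neck}
Let $\ell$ be admissible at $\xi\in\Sigma$, and let $u$ be a positive solution in $\Omega_\delta$, with $\delta>0$ small.
\begin{enumerate}
\item[(a)] If $r\leq\ell/4$, then $E(\xi,r)\leq C$. If also $r\geq\delta$, then for all $t>0$
\[
\int_{B_r(\xi)\cap\{d<tr\}}e(u)\leq Ct^{1-2\alpha}r^\mu.
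\]
\item[(b)] $\int_{B_{\ell/8}(\xi)}|x-\xi|^{-\mu-2}\big((x-\xi)\cdot\nabla u+\alpha u\big)^2\leq C$.
\item[(c)] For each $\eps'>0$ there is $\eps>0$ such that, if $8\delta\leq r\leq\eps\ell$ and $E(\xi,r)\leq\eps$, then $d^\alpha u\leq\eps'$ in $B_{r/8}(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $r\leq\delta$ use Lemma \ref{lem:bdry}. For $r\geq\delta$, the part of $B_r(\xi)$ where $\dist(x,\Sigma)+\delta\in[\rho,2\rho]$ is covered by $C(r/\rho)^{N-3}$ balls of radius $c\rho$, to which Lemma \ref{lem:bdry} applies. Summing over dyadic values of $\rho$, we bound the integral by
\[
Cr^{N-3}\sum_\rho\rho^{1-2\alpha}\min\{1,tr/\rho\}\leq Ct^{1-2\alpha}r^\mu.
\]
Since $d\leq Cr$ in $B_r(\xi)\cap\Omega_\delta$, this also bounds $E(\xi,r)$.

(b) The field $V(\Psi(x)):=D\Psi(x)[x]$ satisfies the assumptions of Lemma \ref{lem:mono} with center $\xi$ and $A=C/\ell$. Apply part (a) of that lemma.

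(c) Let $x\in B_{r/8}(\xi)$ and let $\xi'$ be its nearest point in $\Sigma$. Then $\ell/2$ is admissible at $\xi'$. By (a) and Lemma \ref{lem:mono}(b), $E(\xi',t)$ is small for all $t\leq r/2$. So $E(x,\rho)$ is small for $\rho=c(|x-\xi'|+\delta)$. Since $d(x)\leq C\rho$, Lemma \ref{lem:epsb} gives the conclusion.
\end{proof}

Suppose from now on that $\delta_n\to0$ and that $u_n$ is a positive solution in $\Omega_{\delta_n}$. By Lemmas \ref{lem:bdry} and \ref{lem:neck}(a), energy does not concentrate at the boundary. So, by Corollary \ref{cor:comp}, a subsequence converges in $H^1(\R^N)\cap L^p(\R^N)$ to a function $u$ which vanishes outside $\Omega_0$.

In the same way, the rescalings $r_j^\alpha u_{n_j}(\xi_j+r_j\,\cdot)$, with $\xi_j\in\Sigma$, $r_j\to0$ and $\delta_{n_j}/r_j\to0$, have a subsequence converging in $H^1_{\rm loc}\cap L^p_{\rm loc}$. After a rotation, the limit vanishes outside $\cN_0$. Let $\cF$ be the set of these limits. For elements of $\cF$ we read $\cN_0$ and $\Sigma_0$ in place of $\Omega_0$ and $\Sigma$, and we set $\ell=\infty$.

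Let $v\in\{u\}\cup\cF$, and let $\Sigma^t$ denote the $t$-neighborhood of $\Sigma$. We call $\xi\in\Sigma$ \emph{regular} for $v$ if $\int_{B\cap\Sigma^t}e(v)=o(t)$ as $t\to0$, for some ball $B$ centered at $\xi$. A \emph{blow-up} of $v$ at $\xi$ is a limit of $r_j^\alpha v(\xi+r_j\,\cdot)$ with $r_j\to0$. \emph{Homogeneous} means homogeneous of degree $-\alpha$.

\begin{lemma}\label{lem:lim}
There is $\eps_0\in(0,\frac14)$, depending only on $N$, $p$ and $\kappa$, such that every $v\in\{u\}\cup\cF$ has the following properties.
\begin{enumerate}
\item[(a)] At each $\xi\in\Sigma$, $v$ has a blow-up. Every blow-up belongs to $\cF$ and is homogeneous.
\item[(b)] If $\ell$ is admissible at $\xi$ and $E(\xi,r)<\eps_0$ for some $r\leq\eps_0\ell$, then $\xi$ is regular.
\item[(c)] $v$ satisfies \eqref{id2}. Let $\chi$ be a field with bounded support which is $\mathcal{C}^1$ up to the boundary on each chamber separately, and such that $\chi\cdot\nu\leq0$ on $\partial\Omega_0\smallsetminus\Sigma$. If $\chi$ vanishes on $\Sigma$, or if all points of $\Sigma\cap\supp\chi$ are regular, then $\int T(v):D\chi\leq0$.
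\end{enumerate}
\end{lemma}

\begin{proof}
(a) Existence and membership in $\cF$ follow by a diagonal argument. By Fatou's lemma the bound in Lemma \ref{lem:neck}(b) holds for $v$. That integral is scale invariant, and its value over $B_r(\xi)$ tends to $0$ with $r$. So $Z=0$ for every blow-up.

(b) By Lemmas \ref{lem:neck}(c) and \ref{lem:max}, the solutions converging to $v$ are uniformly bounded near $\xi$. By the exterior cone condition they satisfy a uniform H\"older estimate at the boundary \cite[Theorem 8.27]{gt}. Hence $v=O(\dist(\cdot,\Sigma)^\gamma)$ near $\xi$, for some $\gamma\in(0,1)$. Now \eqref{id2}, which passes to the limit, gives $\int_{B\cap\Sigma^t}e(v)=O(t^{1+2\gamma})$.

(c) Assume first that $\chi$ vanishes near $\Sigma$. On its support the approximating boundaries converge in $\mathcal{C}^1$, and the boundary integrals of $|\nabla u_n|^2$ are bounded by Lemma \ref{lem:bdry}. So the inequality follows from \eqref{id1}. In general, we multiply $\chi$ by a cut-off function which is $0$ in $\Sigma^t$ and $1$ outside $\Sigma^{2t}$. This changes the integral by at most
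\begin{equation}\label{cut}
C\int_{\Sigma^{2t}}\left(|D\chi|+t^{-1}|\chi|\right)e(v),
\end{equation}
which tends to $0$ in both cases.
\end{proof}

We now single out the part of the neck on which $v$ exerts a force. The field $\nabla|s|$ is smooth on each side of $\Gamma$ and points into the chambers. We say that $v$ is \emph{free} in a relatively open set $O\subset\Sigma$ if
\begin{equation}\label{free}
\int T(v):D\big(\psi\nabla|s|\big)\leq0
\end{equation}
for every nonnegative $\psi\in\mathcal{C}^1_c$, supported where $s$ is defined, with $\Sigma\cap\supp\psi\subset O$. Here the derivative is computed on each side separately. A partition of unity shows that there is a largest such $O$. Its complement in $\Sigma$ is a closed set, which we denote by $F(v)$. By Lemma \ref{lem:lim},
\begin{equation}\label{dens}
E(\xi,r)\geq\eps_0\qquad\text{if }\xi\in F(v),\ \ell\text{ is admissible at }\xi,\ r\leq\eps_0\ell.
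\end{equation}
In particular, blow-ups at points of $F(v)$ do not vanish. Inequality \eqref{free} is preserved by strong convergence. So, if $U$ is the blow-up of $v$ at $\xi$ along $(r_j)$, then
\begin{equation}\label{Flim}
\text{every point of }F(U)\text{ is a limit point of the sets }r_j^{-1}(F(v)-\xi).
\end{equation}

\begin{lemma}\label{lem:ray}
Let $U\in\cF$ be homogeneous and invariant under the translations in a subspace $W\subset\Sigma_0$. Assume that $F(U)\subset W+[0,\infty)\mathbf{e}$ for some unit vector $\mathbf{e}\in\Sigma_0\cap W^\perp$. Then $U=0$.
\end{lemma}

\begin{proof}
Multiplying test functions by a fixed cut-off function on $W$, we may regard $U$ as a function on $W^\perp=\R^n$, where $n\geq4$. Let $r:=|x|$, let $0\leq h\in\mathcal{C}_c^\infty(0,\infty)$ with $h\neq0$, and set
\[
\chi:=h(r)\Big(1-\frac{x\cdot\mathbf{e}}r\Big)\nabla|s|+\frac{h(r)}r|s|\,\mathbf{e}.
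\]
The coefficient of $\nabla|s|$ is nonnegative and vanishes on the ray $[0,\infty)\mathbf{e}$. Cutting it off near this ray, with an error like \eqref{cut}, we see that it satisfies \eqref{free}. The second summand is tangent to $\partial\cN_0$ and vanishes on $\Sigma_0$. Hence, by Lemma \ref{lem:lim}(c),
\begin{equation}\label{ineq}
\int T(U):D\chi\leq0.
\end{equation}

We write $\chi=h\nabla|s|+\frac hr\mathcal{R}$, where $\mathcal{R}:=|s|\mathbf{e}-(x\cdot\mathbf{e})\nabla|s|$ is an infinitesimal rotation on each side. By homogeneity, $T(U)x=-\alpha U\nabla U-\cL x$. So $T(U):D(\frac hr\mathcal{R})$ is a radial function times $\mathcal{R}\cdot\nabla(U^2)$. Its integral is zero, because $U$ has zero trace on $\{s=0\}$.

Denote by $[f]$ the integral of $f$ over the unit sphere, and set $U_s:=\nabla U\cdot\nabla|s|$ and $b:=n-1-2\alpha>2$. The remaining term gives
\begin{equation}\label{val}
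\int T(U):D\chi=-\int\frac{h'}r\big(|s|\cL+\alpha UU_s\big)=(b-2)\big[|s|\cL+\alpha UU_s\big]\int_0^\infty h\,r^{b-3}dr.
\end{equation}
A field $Y$ which is homogeneous of degree $-2\alpha$ satisfies $[\dv Y]=b[Y\cdot x]$. Taking $Y=U^2\nabla|s|$ and $Y=|s|U\nabla U$, and using \eqref{id2}, we get
\[
[UU_s]=\frac b2\big[|s|U^2\big],\qquad\big[|s|U^p\big]=\big[|s||\nabla U|^2\big]+b\Big(\frac12+\alpha\Big)\big[|s|U^2\big].
\]
Since $\alpha p=2+2\alpha$, it follows that
\[
\big[|s|\cL+\alpha UU_s\big]=\sigma\big[|s||\nabla U|^2\big]+\frac b{2p}\big[|s|U^2\big].
\]
By \eqref{ineq} and \eqref{val} this quantity is not positive. So $U=0$.
\end{proof}

\begin{proposition}\label{prop:all}
For each $i$, either $\Sigma_i\subset F(u)$ or $\Sigma_i\cap F(u)=\emptyset$.
\end{proposition}

\begin{proof}
If not, some small geodesic ball in $\Sigma_i\smallsetminus F(u)$ has a point of $F(u)$ on its boundary. Let $U$ be a blow-up of $u$ at this point. By \eqref{dens} and \eqref{Flim}, $U\neq0$ and $F(U)$ lies in a closed half-space $H$ of $\Sigma_0$ with $0\in\partial H$.

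Consider all triples $(U,H,W)$ in which $U\in\cF$ is homogeneous and not zero, $H$ is such a half-space containing $F(U)$, and $W\subset\partial H$ is a subspace under whose translations $U$ is invariant. Choose one for which $\dim W$ is maximal. Then $F(U)=W+K$, where $K$ is a closed cone, possibly empty, contained in a half-space of $W':=\Sigma_0\cap W^\perp$. By Lemma \ref{lem:ray}, $K$ is not contained in a ray. So $\dim W'\geq2$ and $K$ has a nonzero point.

The unit vectors $\mathbf{e}\in W'$ with $\mathbf{e}\cdot x\geq0$ for all $x\in K$ form a nonempty, closed and proper subset of a connected sphere. Let $\mathbf{e}$ be a boundary point of this subset. Then $\mathbf{e}\cdot\xi=0$ for some $\xi\in K\smallsetminus\{0\}$. A blow-up $U'$ of $U$ at $\xi$ is homogeneous and not zero. Since $U$ is homogeneous, $U'$ is invariant under the translations in $W+\R\xi$. By \eqref{Flim}, $F(U')\subset\{x\in\Sigma_0:\mathbf{e}\cdot x\geq0\}$. This contradicts the maximality of $\dim W$.
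\end{proof}

The folds exclude the first alternative.

\begin{lemma}\label{lem:array}
If $L$ is large enough, depending only on $N$, $p$ and $\kappa$, then no $\Sigma_i$ is contained in $F(u)$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_i\subset F(u)$. We work in the box \eqref{fold}, rescaled so that $a=1$. There $\partial\Omega_0$ consists of the two graphs $s=\pm\kappa g(w)$, which have slope at most $1$ and height at most $\frac16$.

Let $\xi\in\Sigma_i$ have integer coordinates of absolute value at most $L-2$. Then $\frac14$ is admissible at $\xi$. Set $r:=\eps_0/4$. By \eqref{dens}, $u_n$ satisfies $E(\xi,r)\geq\eps_0/2$ for large $n$. By Lemma \ref{lem:neck}(a), half of this energy lies in $\{d\geq c\}$. So Proposition \ref{prop:int} and \eqref{mass} give a point of $B_r(\xi)$, at distance at least $c$ from the boundary, near which $u_n\geq c$ on a ball of radius $c$.

We move vertically from this point to the level $s=1$ or $s=-1$, and then horizontally. Applying \eqref{mass} along a chain of a bounded number of balls, we find that
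\[
v_n(w,s):=u_n(w,s)+u_n(w,-s)
\]
satisfies $v_n(w,1)\geq c$ on the cube of side $2$ centered at $\xi$. As $\xi$ is arbitrary, $v_n(w,1)\geq c$ for all $|w|\leq L/2$.

The function $v_n$ is positive and superharmonic in the upper half-ball of radius $L/2$ centered at $(0,1)$. By comparison with a harmonic function, $v_n\geq c'$ in the ball of radius $L/50$ centered at $(0,1+L/4)$, where $c'>0$ does not depend on $L$. But by \eqref{mass} the mean of $v_n$ over this ball is at most $CL^{-\alpha}$. This is impossible for large $L$.
\end{proof}

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:glue}.}\qquad Fix $L$ as in Lemma \ref{lem:array}. We claim that $\Omega_\delta$ carries no positive solution for small $\delta>0$. Otherwise we have $u_n$ and $u$ as above, and $F(u)=\emptyset$ by Proposition \ref{prop:all} and Lemma \ref{lem:array}.

By \eqref{Flim} and Lemma \ref{lem:ray}, every blow-up of $u$ at a point of $\Sigma$ vanishes. So, by Lemma \ref{lem:lim}(b), all points of $\Sigma$ are regular. By \eqref{out}, we may apply Lemma \ref{lem:lim}(c) to the field which equals $-\chi_i$ in $D_i'$ and $0$ in the other chambers. The same cut-off near $\Sigma$ allows us to take for $\psi$ in \eqref{id2} the function which equals $1$ in $D_i'$ and $0$ in the other chambers. We obtain
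\[
\int_{D_i'}T(u):D\chi_i\geq0\qquad\text{and}\qquad\int_{D_i'}|\nabla u|^2=\int_{D_i'}u^p.
\]
Then \eqref{poh} shows that $u=0$.

Thus $\int e(u_n)\to0$. By Lemma \ref{lem:neck}(c) near $\Sigma$, and by Lemma \ref{lem:epsb} elsewhere, $\sup d^\alpha u_n\to0$. The domains $\Omega_{\delta_n}$ satisfy the density assumption of Lemma \ref{lem:max} everywhere, with $\theta$ independent of $n$. This contradicts the last assertion of that lemma. \qed

\section{Nonexistence}\label{sec:nonex}

Let $X$ be a connected finite simplicial complex in $\R^N$. Let $Y_j$ be its $j$-skeleton, $\rho_j:=\dist(\cdot,Y_j)$, and $\rho_{-1}:=\infty$. Fix $1\leq k\leq N-3$ and $p>2^*_{N,k}$, and write $Y:=Y_k$.

\begin{lemma}\label{lem:field}
There are $r_0>0$ and a smooth field $\chi$ in $G:=\{\rho_k<r_0\}$ with the following properties.
\begin{enumerate}
\item[(a)] $\chi$ satisfies the two differential inequalities of Definition \ref{def:poh} in $G$.
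\item[(b)] There is a function $\beta\geq\frac{N-k}N$ such that, if $x\in G$ and $\tau$ is a simplex of $X$ with $\dist(x,\tau)<r_0$, then $\chi(x)\cdot(x-y)=\beta(x)|x-y|^2$ for the point $y\in\tau$ nearest to $x$. Moreover, $\chi(x)$ is a combination of vectors $x-y'$ with $y'\in\tau$, whose coefficients are nonnegative and add up to $\beta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\eps>0$, we choose successively numbers $b_0>a_0>b_1>\dots>b_k>a_k>0$ and smooth functions $\theta_j:[0,\infty)\to[0,1]$ with $\theta_j=1$ on $[0,a_j]$, $\theta_j=0$ on $[b_j,\infty)$, and $|t\theta_j'(t)|\leq\eps$. We take $b_j$ so small that the following holds. If $\rho_j(x)\leq b_j$ and $\rho_{j-1}(x)\geq a_{j-1}$, then the point $\pi_jx$ of $Y_j$ nearest to $x$ is interior to a $j$-simplex $\tau_j$, and every simplex of $X$ which meets $B_{2b_j}(x)$ contains $\tau_j$. Near such a point $x$, $\pi_j$ is the orthogonal projection onto the affine hull of $\tau_j$. Set $r_0:=a_k$ and
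\[
\eta_j:=\theta_j(\rho_j)\prod_{i<j}\big(1-\theta_i(\rho_i)\big),\qquad\chi(x):=\sum_{j=0}^k\frac{N-k}{N-j}\,\eta_j(x)\,(x-\pi_jx).
\]
The functions $\eta_j$ form a smooth partition of unity in $G$. Since $\rho_j\leq\rho_i$ for $i\leq j$, we have $|\nabla\eta_j|\rho_j\leq N\eps$. The differential of $x-\pi_jx$ is an orthogonal projection of rank $N-j$. Hence
\[
\dv\chi=N-k+O(\eps),\qquad D\chi[\xi]\cdot\xi\leq(1+O(\eps))|\xi|^2.
\]
As $p>2^*_{N,k}$, we may fix $c_0\in(\frac{N-k}p,\frac{N-k}2-1)$. Then (a) holds for small $\eps$.

Let $\tau$ and $y$ be as in (b), and let $\eta_j(x)\neq0$. The face of $\tau$ which has $y$ in its interior meets $B_{2b_j}(x)$, so it contains $\pi_jx$. The vector $x-y$ is orthogonal to this face. Therefore $(x-\pi_jx)\cdot(x-y)=|x-y|^2$, and (b) holds with $\beta:=\sum_j\frac{N-k}{N-j}\eta_j$.
\end{proof}

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:poly}.}\qquad Let $\varphi_t$ be the flow of $\chi$. By Lemma \ref{lem:field}(b) it preserves each simplex of $X$ within $G$, and $\chi\cdot\nabla\rho_k=\beta\rho_k$ almost everywhere. So the level set at height $r_0/2$ of a mollification of $\rho_k$ is a closed smooth hypersurface $M$, transversal to $\chi$. It bounds a neighborhood $G_0$ of $Y$, and $(x,t)\mapsto\varphi_t(x)$ is a diffeomorphism from $M\times(-\infty,0)$ onto $G_0\smallsetminus Y$.

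For any smooth function $f:M\to(-\infty,0)$, the set
\[
H_f:=Y\cup\{\varphi_t(x):x\in M,\ t<f(x)\}
\]
has smooth boundary, and $\chi$ points strictly outward on it. The backward flow preserves $Y$ and $H_f$, and pushes $H_f$ into a regular neighborhood of $Y$ contained in $H_f$. So the inclusion $Y\subset H_f$ is a homotopy equivalence, and $H_f$ is a Pohozhaev domain for $p$. If $\dim X\leq k$, then $Y=X$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm:main}.}\qquad Take $k=N-3$, so that $2^*_{N,k}=6$, and keep the notation above. If $X=Y$ we use Theorem \ref{thm:poly}. Otherwise, we shall place a convex chamber along each $(N-2)$-simplex $\tau$ of $X$.

For a facet $\tau'$ of $\tau$, let $\lambda_{\tau'}$ be the distance in $\tau$ to the affine hull of $\tau'$. By Lemma \ref{lem:field}(b), $\chi\cdot\nabla\lambda_{\tau'}=\beta\lambda_{\tau'}$ at the points of $\tau$ where $\lambda_{\tau'}$ is small. Fix a smooth convex nonincreasing function $\omega$ with $\omega(0)=2$ and $\omega=0$ on $[1,\infty)$. For small $t>0$ set
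\[
q_\tau:=\sum_{\tau'}\omega(\lambda_{\tau'}/t),\qquad K_\tau:=\{x\in\tau:q_\tau(x)<1\}.
\]
Then $K_\tau$ is a smooth convex set whose closure lies in the interior of $\tau$. Its relative boundary $\Sigma_\tau$ is a sphere of dimension $N-3$, which has flat pieces and lies in $G_0\smallsetminus Y$. The function $q_\tau$ does not increase along the flow, and it decreases strictly where it is positive. So each orbit in $G_0$ which lies in the interior of $\tau$ crosses $\Sigma_\tau$ exactly once, transversally, and enters $K_\tau$.

We identify a neighborhood of $K_\tau$ with its product with a disc in the normal plane of $\tau$. For small $h$ the hypersurfaces $\Sigma_\tau\times B^2_{2h}$ are transversal to $\chi$, and the projection along orbits maps their union injectively into $M$. Hence we may choose $f$ so that the boundary of $D_0:=H_f$ contains all the sets $\Sigma_\tau\times B_h^2$. Then $\tau\smallsetminus\overline{K_\tau}\subset D_0$ and $K_\tau\cap\overline{D_0}=\emptyset$. After decreasing $h$, the sets $K_\tau\times B_h^2$ are disjoint from $D_0$ and from each other.

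Let $\omega_1$ be a smooth convex nondecreasing function with $\omega_1=0$ on $[0,h/2]$ and $\omega_1(h)>1$. Define
\[
D_\tau:=\{(x,y)\in K_\tau\times B^2_h:q_\tau(x)+\omega_1(|y|)<1\},\qquad\Gamma_\tau:=\Sigma_\tau\times B^2_{h/2}.
\]
Each $D_\tau$ is a bounded smooth convex domain, hence a Pohozhaev domain. It touches $D_0$ along $\Gamma_\tau$.

Theorem \ref{thm:glue} now yields a bounded smooth domain $\Omega$ in which \eqref{prob} has no positive solution. Since the $D_\tau$ are contractible, $\Omega$ is homotopy equivalent to $\overline{D_0}$ with one $(N-2)$-cell attached along each $\Sigma_\tau$. The inclusion $Y\subset\overline{D_0}$ is a homotopy equivalence, and the radial homotopy in $\tau\smallsetminus K_\tau$ carries $\Sigma_\tau$ homeomorphically onto $\partial\tau$. Therefore $\Omega$ is homotopy equivalent to $X$. \qed

\end{document}
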